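\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{End Points of Nambu--Goldstone Branches in Segregated Bose--Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nambu--Goldstone modes of a flat domain wall between two immiscible
condensates are followed to arbitrary momenta. We prove from the
Bogoliubov--de Gennes equations, for all masses and immiscible couplings,
that the ripplon is a nondegenerate bound state on a single interval
$0<p<p_*$, and we give a necessary and sufficient condition for $p_*$ to be
finite. The branch never ends if the masses are equal or if
$K=g_{12}/\sqrt{g_{11}g_{22}}\ge2$. For weak segregation, any mass
difference makes it end, at a momentum of order $\sqrt{K-1}$. The limiting
prefactor is found in closed form for equal healing lengths and nearly equal
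masses. The in-phase phonon of a symmetric mixture is bound at all momenta
for $K\ge2$ and has an end point for $K$ near unity.
\end{abstract}

\maketitle

A broken continuous symmetry tells us how a branch of excitations begins.
The number of Nambu--Goldstone (NG) modes and their behavior at small
momentum $p$ follow from general arguments, also in nonrelativistic systems
\cite{Watanabe,Hidaka}. These arguments do not tell us how far the branch
extends. At finite momentum it may reach a continuum and disappear, as at
Pitaevskii's end point in the spectrum of superfluid helium
\cite{Pitaevskii}.

Modes bound to a surface face this possibility already at the linear level,
because they must stay below the bulk spectrum. The ripplon of helium, for
example, is strongly affected by the roton threshold \cite{Lastri}. For a
single Bose--Einstein condensate (BEC) at an impenetrable wall, on the other
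hand, Pikhitsa and Fischer found surface modes that remain bound at all
momenta \cite{Pikhitsa}.

A domain wall between two immiscible BECs is penetrable, and each species
can escape into the other. Its waves were studied by Mazets \cite{Mazets}.
Takeuchi and Kasamatsu \cite{TK} combined an effective theory with numerical
diagonalization and identified two NG modes at small $p$: a ripplon with
energy $\epsilon\propto p^{3/2}$ and an in-phase phonon. Later work derived
the ripplon from an effective Lagrangian \cite{WM} and from the
Bogoliubov--de Gennes (BdG) equations, including its finite-size crossover
\cite{TN,TKN}. A finite-wavelength correction was obtained in a
double-parabola approximation \cite{Indekeu}, and ripplons are now studied
experimentally \cite{Geng}. These analytical results concern long
wavelengths. To our knowledge, it has not been determined whether the two
branches survive at larger momenta or where they end.

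In this paper, we settle the first question for the ripplon over the whole
immiscible parameter range, with no approximation to the wall profile. The
ripplon can never reach a phonon continuum, nor the continuum of the lighter
atoms. It can only dissolve into heavier atoms moving through the lighter
condensate, and a scalar equation decides whether it does. We then locate
the end point for weak segregation, where it can lie far below the inverse
healing length, and we treat the in-phase phonon by the same method.

We use the Gross--Pitaevskii theory of two components with masses $m_j$,
chemical potentials $\mu_j$, and couplings $g_{jk}>0$, without a trap. Put
\begin{equation}
K=1+\delta=\frac{g_{12}}{\sqrt{g_{11}g_{22}}}>1,\quad
\xi_j=\frac{\hbar}{\sqrt{2m_j\mu_j}},
\end{equation}
and $r=\xi_2^2/\xi_1^2$. The two bulk pressures $P=\mu_j^2/2g_{jj}$ are
equal. A flat wall has order parameters $\sqrt{\mu_j/g_{jj}}\,\phi_j(z)$.
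With $n_j=\phi_j^2$ and $D=1-n_1-n_2$, they satisfy
\begin{equation}
\xi_j^2\phi_j''=V_j\phi_j,\quad
V_1=\delta n_2-D,\quad V_2=\delta n_1-D.
\label{gp}
\end{equation}
The vector $\bm\phi=(\phi_1,\phi_2)$ runs from $(1,0)$ at $z=-\infty$ to
$(0,1)$ at $z=+\infty$. Alama, Bronsard, Contreras, and Pelinovsky
\cite{Alama} proved that an energy-minimizing solution exists for every
$K>1$ and $r>0$. It is positive, has $\phi_1'<0<\phi_2'$, converges
exponentially at both ends, and can be chosen with $\phi_2(z)=\phi_1(-z)$
when $r=1$. We always take this solution.

Write a perturbation with momentum $\bm p$ along the wall as
$\mu_j^{-1/2}(u_je^{i\Theta}-v_j^*e^{-i\Theta})$, where
$\Theta=(\bm p\cdot\bm x-\epsilon t)/\hbar$. For the density and phase
amplitudes $\bm f=\bm u-\bm v$ and $\bm b=\bm u+\bm v$, the BdG equations are
\begin{equation}
A_+\bm f=\epsilon M\bm b,\qquad A_-\bm b=\epsilon M\bm f,
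\label{bdg}
\end{equation}
where $A_-=L+\hat\kappa$, $A_+=L+2G+\hat\kappa$, and
\begin{equation}
G=\begin{pmatrix}n_1&K\phi_1\phi_2\\K\phi_1\phi_2&n_2\end{pmatrix}.
\end{equation}
The matrices $L$, $M$, and $\hat\kappa$ are diagonal, with entries
$L_j=-\xi_j^2\partial_z^2+V_j$, $1/\mu_j$, and $\kappa_j=e_j/\mu_j$, where
$e_j=p^2/2m_j$. The zero modes obey $L_j\phi_j=0$ and
$(L+2G)\bm\phi'=0$. Both $L$ and $L+2G$ are nonnegative, and zero is a simple
isolated eigenvalue of the latter \cite{Alama}.

The continuous spectrum is that of the two bulk phases, and its lower edge is
\begin{equation}
E_c(p)=\min_{j=1,2}\min\Big\{\sqrt{e_j(e_j+2\mu_j)},\ e_j+\delta\mu_j\Big\}.
\label{edge}
\end{equation}
The first entry is a phonon of condensate $j$, and the second is an atom of
species $j$ inside the other condensate. We call a mode \emph{bound} if its
energy is below $E_c$, and we denote the bottom of the positive spectrum by
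$\epsilon_0(p)$.

To state the results, label the species so that $m_1\ge m_2$. For $K<2$, let
$\chi$ be the solution of
\begin{equation}
H\chi\equiv(-\xi_1^2\partial_z^2+U)\chi=0,\quad U=2n_1+Kn_2-K,
\label{chi}
\end{equation}
that is positive and decaying as $z\to-\infty$. Up to scaling, it depends
only on $K$ and $r$. We prove four statements.

(A) There is a $p_*\in(0,\infty]$ such that a bound mode exists exactly for
$0<p<p_*$. The lowest one, the ripplon, is nondegenerate and nodeless. Its
energy is increasing and concave in $p^2$. For $p\ge p_*$ one has
$\epsilon_0=e_1+\delta\mu_1$.

(B) The end point $p_*$ is finite if and only if $m_1>m_2$, $K<2$, and $\chi$
is positive and unbounded. The condition on $\chi$ holds when
\begin{equation}
K^2+2(1+2r)(K-1)<2,
\label{suff}
\end{equation}
and it fails when $r=1$ and $K\ge3/2$.

(C) For fixed $m_1>m_2$ and $\mu_j$, the ratio $p_*/\sqrt{K-1}$ stays between
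two positive constants as $K\to1$. If $\xi_1=\xi_2=\xi$ and both $K$ and
$m_1/m_2$ tend to $1$ from above, then
\begin{equation}
\Big(\frac{p_*\xi}{\hbar}\Big)^2=
\big[8-2\sqrt7+o(1)\big]\frac{m_1(K-1)}{m_1-m_2}.
\label{const}
\end{equation}

(D) In a symmetric mixture ($m_1=m_2$, $\mu_1=\mu_2$), the in-phase phonon is
bound exactly on an interval $0<p<p_{\rm ph}$. For $K\ge2$,
$p_{\rm ph}=\infty$. For $K<2$,
$(p_{\rm ph}\xi/\hbar)^2\ge\delta^2/[2(1-\delta)]$. There are absolute
constants $\delta_0,B_0>0$ such that the ripplon is the only bound mode when
$\delta<\delta_0$ and $(p\xi/\hbar)^2\ge B_0\delta$.

We first need three inequalities for the wall. Each follows from the maximum
principle; the first is known for $r=1$ \cite{Farina}, and the second is a
gradient bound in the spirit of Modica \cite{Modica}. They are
\begin{align}
D&\ge0,\label{D}\\
\xi_j^2\phi_j'^2&\le\delta n_j(1-n_j),\label{grad}\\
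1-n_2&\le Cn_1,\qquad C=\frac{K}{1-(1+2r)\delta},\label{tail}
\end{align}
where the last requires $(1+2r)\delta<1$.

At a maximum of $n_1+n_2$ with $D<0$, both $V_j$ would be positive. Then
$\xi_j^2n_j''=2\xi_j^2\phi_j'^2+2n_jV_j>0$ for both $j$, which is impossible.
This proves \Eq{D}. For \Eq{grad}, use the first integral
\begin{equation}
\xi_1^2\phi_1'^2+\xi_2^2\phi_2'^2=\tfrac12D^2+\delta n_1n_2.
\label{first}
\end{equation}
The function $Y=\xi_1^2\phi_1'^2-\delta n_1(1-n_1)$ vanishes at both ends and
has $Y'=n_1'(\delta n_1-KD)$. At any critical point $\delta n_1=KD$, and
\Eq{first} gives $Y\le D^2/2-\delta n_1D=(\frac12-K)D^2\le0$. Hence $Y\le0$
everywhere, and the case $j=2$ is the same.

Equation (\ref{grad}) implies
$\xi_1^2n_1''/2\le n_1[2\delta n_2-(1-\delta)D]$, and likewise with
$1\leftrightarrow2$. The function $Z=1-n_2-Cn_1$ has nonpositive limits at
both ends. At a positive maximum we would have $D>(C-1)n_1$, and so
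\[
\tfrac12\xi_2^2Z''>n_1n_2\big[(1-\delta)(C-1)-2\delta-2rC\delta\big]=0.
\]
This contradiction proves \Eq{tail}.

Next we put \Eq{bdg} in the variational form familiar from the random-phase
approximation \cite{Thouless}. All functions can be taken real, and all
integrals and inner products are over $z$. For $p>0$ the operators $A_\pm$
are strictly positive. In the inner product that they define, \Eq{bdg} is a
bounded self-adjoint problem for $1/\epsilon$. Therefore
\begin{equation}
\epsilon_0=\inf_{\ip{\bm f}{M\bm b}>0}
\frac{\ip{\bm f}{A_+\bm f}+\ip{\bm b}{A_-\bm b}}{2\ip{\bm f}{M\bm b}}.
\label{var}
\end{equation}
Equivalently, $\epsilon_0<E$ exactly when the form
\begin{align}
Q_E={}&\tfrac12\ip{\bm f}{A_+\bm f}+\tfrac12\ip{\bm b}{A_-\bm b}
-E\ip{\bm f}{M\bm b}\nonumber\\
={}&\ip{\bm u}{(L+G+\hat\kappa-EM)\bm u}-2\ip{\bm u}{G\bm v}\nonumber\\
&+\ip{\bm v}{(L+G+\hat\kappa+EM)\bm v}
\label{Q}
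\end{align}
takes a negative value. We write $\omega_j=E/\mu_j$. A trial function may
tend to nonzero constants at infinity if its derivative and the integrand of
$Q_E$ decay exponentially, since a slowly varying cutoff then changes $Q_E$
arbitrarily little. We also use repeatedly the ground-state substitution, for
example $\ip{\phi_jw}{L_j\phi_jw}=\xi_j^2\int n_jw'^2$.

Each quotient in \Eq{var} is affine in $p^2$, with slope at least $1/2m_1$.
Thus $\epsilon_0$ is concave in $p^2$, and
\begin{equation}
\epsilon_0(p)-e_1(p)\ \text{ is nondecreasing.}
\label{mono}
\end{equation}
In particular, there is no roton minimum. If $\epsilon_0<E_c$, the infimum is
attained. Replacing $(f_1,f_2,b_1,b_2)$ by $(|f_1|,-|f_2|,|b_1|,-|b_2|)$ does
not raise the quotient, so it gives another solution of \Eq{bdg}. By the
strong maximum principle, none of its components has a zero. Equality of the
two quotients then forces this sign pattern on every minimizer, up to an
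overall sign. No combination of minimizers can have $f_1(0)=0$, so the level
is nondegenerate.

This lowest branch is the gapless ripplon of Ref.~\cite{TK}. Indeed, take the
long-wavelength profile of Ref.~\cite{TKN} as a trial function:
$\bm f\propto\bm\phi'$ and
$\bm b\propto(-m_1\phi_1e^{pz/\hbar},m_2\phi_2e^{-pz/\hbar})$. Optimizing the
relative amplitude gives
$\epsilon_0^2\le[1+O(p)]\sigma p^3/[\hbar(\rho_1+\rho_2)]$. This is the
familiar capillary expression, with mass densities $\rho_j=m_j\mu_j/g_{jj}$
and tension $\sigma=4P\sum_j\xi_j^2\int\phi_j'^2$.

We now ask which of the thresholds in \Eq{edge} the ripplon can reach. At the
phonon threshold $E=\sqrt{e_1(e_1+2\mu_1)}$, choose $\bm b=(\phi_1,0)$ and
$\bm f=\theta\bm b$, with $\theta^2=\kappa_1/(\kappa_1+2)$. Since
$\omega_1\theta=\kappa_1$,
\begin{equation}
Q_E=-\theta^2\int n_1(1-n_1)<0.
\label{phonon}
\end{equation}
The same holds for species 2. Thus the ripplon is bound whenever the edge is
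a phonon. This is the case at small $p$. For $K\ge2$ it is the case at every
$p$, because $\sqrt{e_j(e_j+2\mu_j)}<e_j+\mu_j$.

For $K<2$, consider the atomic threshold of a species that is not heavier
than the other. In this step only, call that species 1, so that
$E=e_1+\delta\mu_1$ and $m_1\le m_2$, and set $\xi_1=1$. Then
\begin{equation}
\omega_2-\kappa_2\ge\delta\mu_1/\mu_2\ge r\delta.
\label{light}
\end{equation}
We take $\bm v=0$ and $\bm u=(1-n_1,-K\phi_1\phi_2)$. By \Eq{grad},
\[
\ip{u_2}{L_2u_2}=K^2r\int n_2\phi_1'^2\le r\delta\|u_2\|^2,
\]
which is compensated by \Eq{light}. The other terms containing $u_2$ are
$K^2\int n_1n_2[n_2-2(1-n_1)]$. By \Eq{D} they are at most
$-K^2\int n_1n_2(1-n_1)$. Write $n=n_1$ and $\phi=\phi_1$, and eliminate
$n_2$ with $Kn_2=V_1+1-n$. This gives
\begin{align}
Q_E\le\int\big\{&4n\phi'^2+V_1(1-n)[1-(K+1)n]\nonumber\\
&-\delta(1+n)(1-n)^2\big\}.
\end{align}
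Now use the identities
\begin{gather*}
V_1=(\phi'/\phi)'+\phi'^2/n,\qquad nV_1=(\phi\phi')'-\phi'^2,\\
n^2V_1=(\phi^3\phi')'-3n\phi'^2.
\end{gather*}
The only boundary term comes from $\phi'/\phi\to-\sqrt\delta$ at $z=+\infty$.
Hence
\begin{equation}
Q_E\le-\sqrt\delta+\int\big[W(n)\phi'^2-\delta(1+n)(1-n)^2\big],
\end{equation}
where $W(n)=1/n+K+2-(3K-1)n$. This function is decreasing and $W(1)=4-2K>0$,
so $W$ is positive.

Parametrize the profile by $\phi={\rm sech}\,s$ with $0<s<\infty$. Equation
(\ref{grad}) says $0<s'\le\sqrt\delta$. With $T=\tanh s$, the last integral is
\[
\int_0^\infty ds\,\big[s'\,nT^2W(n)-\delta(1+n)T^4/s'\big].
\]
Its integrand increases with $s'$, so we may replace $s'$ by $\sqrt\delta$.
Using $n=1-T^2$ and $dT=n\,ds$, we obtain
\begin{align}
\frac{Q_E}{\sqrt\delta}&\le-1+\int_0^1dT\,T^2\big[4-2K+(3K-2)T^2\big]\nonumber\\
&=-\frac{K+1}{15}<0.
\label{key}
\end{align}
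The ripplon therefore lies below this threshold too, whatever the two healing
lengths.

Return to the convention $m_1\ge m_2$. By Eqs.~(\ref{phonon}) and
(\ref{key}), binding can fail only if $K<2$, $m_1>m_2$, and
$\epsilon_0=E_c=e_1+\delta\mu_1$. One always has
$\epsilon_0\le E_c\le e_1+\delta\mu_1$. Hence, by \Eq{mono}, once equality
holds it holds at all larger $p$. Since $\epsilon_0$ is continuous, this
proves (A). It also shows that $p_*=\infty$ for equal masses and for $K\ge2$.

In the remaining case $m_1>m_2$, $K<2$, we fix $E=e_1+\delta\mu_1$. Then
$p\ge p_*$ is equivalent to $Q_E\ge0$. The part of $Q_E$ containing only
$u_1$ is $\ip{u_1}{Hu_1}$, with $H$ from \Eq{chi}. The potential $U$ tends
exponentially to $2-K>0$ on the left and to zero on the right. Thus $\chi$ is
asymptotically affine on the right.

Suppose that $\chi$ has a zero, or that it is positive and bounded. Take
$u_1=\chi$, truncated at its first zero if there is one, so that
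$\ip{u_1}{Hu_1}=0$. With $v_1=\theta n_1u_1$, $u_2=v_2=0$, and small
$\theta>0$, one finds
\[
Q_E=-2\theta\int n_1^2u_1^2+O(\theta^2)<0
\]
at any given $p$. Hence $p_*=\infty$.

Suppose instead that $\chi$ is positive and unbounded. This is the
subcritical case of the theory of positive solutions \cite{Murata}. For
compactly supported $u$, the identity
$\ip{u}{Hu}=\xi_1^2\int\chi^2[(u/\chi)']^2$ and the Schwarz inequality give
\[
u(z)^2\le\xi_1^{-2}\ip{u}{Hu}\,\chi(z)^2\int_z^\infty\chi^{-2}.
\]
The last two factors together grow only linearly as $z\to+\infty$. Choose
$z_0$ with $U\ge1-K/2$ for $z<z_0$. Then $\int_{z_0}^\infty(n_1+|U|)u^2$ is
bounded by a constant times $\ip{u}{Hu}$. So is $\int_{-\infty}^{z_0}u^2$,
because
\[
(1-K/2)\int_{-\infty}^{z_0}u^2\le\ip{u}{Hu}+\int_{z_0}^\infty|U|u^2.
\]
It follows that $H\ge\eta n_1$ for some $\eta>0$.

Because $L\ge0$ and $L+2G\ge0$, the part of $Q_E$ without $u_1$ is at least
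$\Lambda(\|u_2\|^2+\|\bm v\|^2)$, where
$\Lambda=\min(\kappa_2-\omega_2,\kappa_1+\omega_1)$. The mass difference
makes $\Lambda\to\infty$ as $p\to\infty$. The cross terms are
$2\int u_1[K\phi_1\phi_2(u_2-v_2)-n_1v_1]$. Completing the squares and using
$n_1^2+2K^2n_1n_2\le2K^2n_1$ yields
\begin{equation}
Q_E\ge\Big(\eta-\frac{2K^2}{\Lambda}\Big)\int n_1u_1^2.
\end{equation}
This is nonnegative at large $p$, which establishes the criterion in (B). For
$r=1$ we also have
$\ip{\phi_2}{H\phi_2}=\int n_2[(1-2\delta)n_1-\delta D]$. For $\delta\ge1/2$
this rules out $H\ge\eta n_1$, so the branch does not end.

An explicit upper bound on $p_*$ comes from \Eq{tail}, which gives
$L_1\ge V_1\ge\delta-\beta n_1$ with $\beta=KC-1>0$. Define
\begin{equation}
\nu=\frac{e_2^2-E^2}{\mu_2e_2},\qquad a=2-\beta-\frac{4K^2}{2+\nu},
\end{equation}
and suppose that $\nu,a>0$. In the first line of \Eq{Q}, drop $L_2\ge0$ and
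minimize pointwise over $b_2$ and $f_2$. The terms containing them contribute
at least $-4K^2n_1n_2f_1^2/(2n_2+\nu)$ to the integrand of $2Q_E$. Using
$n_j\le1$, we get
\begin{align}
2Q_E&\ge\int n_1\big[\omega_1(f_1-b_1)^2+af_1^2-\beta b_1^2\big]\nonumber\\
&\ge\Big(\frac{a\omega_1}{a+\omega_1}-\beta\Big)\int n_1b_1^2.
\end{align}
Thus
\begin{equation}
\frac1a+\frac1{\omega_1}\le\frac1\beta\quad\Longrightarrow\quad p\ge p_*.
\label{upper}
\end{equation}
As $p\to\infty$, the left side tends to $1/(2-\beta)$. The branch therefore
ends if $\beta<1$, which is \Eq{suff}. This completes (B). For $r=1$, that
condition reads $K<\sqrt{17}-3\approx1.123$.

Now let $\delta\to0$ at fixed $m_j$ and $\mu_j$, with $p^2=B\delta$. Then
$\beta=O(\delta)$ and $a=\nu-\beta-4\delta+O(\delta^2)$. The ratios
$\nu/\delta$ and $\omega_1/\delta$ depend only on $B$ and grow without bound
with it. Equation (\ref{upper}) thus holds for a fixed large $B$, so
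$p_*=O(\sqrt\delta)$.

For the opposite bound, take both $\bm f$ and $\bm b$ proportional to
$\bm\phi'$. Since $\phi_1\phi_2\le1/2$,
\begin{align*}
\ip{\bm\phi'}{L\bm\phi'}&=-2\ip{\bm\phi'}{G\bm\phi'}
\le4\delta\int\phi_1\phi_2|\phi_1'\phi_2'|\\
&\le\delta\sqrt{\mu_1\mu_2}\,\ip{\bm\phi'}{M\bm\phi'}.
\end{align*}
Equation (\ref{var}) then gives, at every momentum,
\begin{equation}
\epsilon_0^2\le e_2\big(e_2+\delta\sqrt{\mu_1\mu_2}\big).
\end{equation}
At $p_*$ the left side exceeds $\delta^2\mu_1^2$, so $p_*^2/\delta$ is bounded
away from zero. This proves the first part of (C).

Let us turn to the second NG mode. In a symmetric mixture, \Eq{bdg} is
invariant under exchanging the species and reflecting $z$. By its sign
pattern, the ripplon is odd. The in-phase phonon is the lowest even mode, and
Eqs.~(\ref{var}) and (\ref{mono}) apply within the even sector. At the phonon
threshold, the even trial function $\bm b=\bm\phi$, $\bm f=\theta\bm\phi$,
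with $\theta$ as in \Eq{phonon}, gives
\begin{equation}
Q_E=\theta^2\int\sum_jn_jV_j=-\theta^2\xi^2\int|\bm\phi'|^2<0.
\end{equation}
The in-phase phonon is therefore bound as long as the edge is a phonon. With
$\kappa=(p\xi/\hbar)^2$, this means $2(1-\delta)\kappa\le\delta^2$, which is
no restriction for $K\ge2$. Its energy is of order $p$ at small $p$, since
$L+2G$ has a positive gap on even functions. Beyond the crossing of the
thresholds, \Eq{mono} shows that binding, once lost, never returns. This
proves the first three assertions of (D).

Equation (\ref{const}) and the last assertion of (D) follow from one estimate
for weak segregation. Set $\xi_1=\xi_2=1$ and keep $E=e_1+\delta\mu_1$. Since
$m_1\mu_1=m_2\mu_2$, we have $\kappa-\omega_1=-\delta$ and
$\kappa-\omega_2=(\tau-1)\delta$, where
\begin{equation}
\tau=\Big(1+\frac\kappa\delta\Big)\Big(1-\frac{m_2}{m_1}\Big).
\label{tau}
\end{equation}
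We keep $\tau$ bounded and take $\gamma=\delta(2+\kappa)/\kappa$ small. All
error terms below are uniform in $z$.

Write $\bm\phi=\sqrt N(\cos\alpha,\sin\alpha)$, so that $N=1-D$ and $\alpha$
increases from $0$ to $\pi/2$. Equation (\ref{tail}) and its mirror image give
$D\le(C-1)\min(n_1,n_2)$. Hence $N=1-O(\delta)$ and $ND=O(\delta)n_1n_2$. The
Wronskian $J=\phi_1\phi_2'-\phi_2\phi_1'=N\alpha'$ satisfies
\begin{equation}
J'=\delta\phi_1\phi_2(n_1-n_2),\quad
(J^2)'=\tfrac14\delta N^3(\sin^22\alpha)'.
\end{equation}
Integrating from either end up to $\alpha=\pi/4$, we find
$J^2=[1+O(\delta)]\delta n_1n_2$ and $J^2\le\delta/4$.

Decompose $\bm u=w\bm\phi+\zeta\bm\phi^\perp$, with
$\bm\phi^\perp=(-\phi_2,\phi_1)$. Write
$G=\bm\phi\bm\phi^T+\delta\phi_1\phi_2X$, where $X$ exchanges the components.
Then $Q_E=q+\tau\delta\|u_2\|^2+R$, with
\begin{align}
q={}&\ip{\bm u}{(L-\delta+\delta\phi_1\phi_2X)\bm u}\nonumber\\
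={}&\int\big[N(\zeta'^2+w'^2)-\delta(6n_1n_2+ND)\zeta^2\nonumber\\
&\quad+\delta(2n_1n_2-N)w^2+w(4J\zeta'+6J'\zeta)\big],\label{q}\\
R={}&\int\big\{[\bm\phi\cdot(\bm u-\bm v)]^2
+\delta\phi_1\phi_2\,\bm v\cdot X(\bm v-2\bm u)\big\}\nonumber\\
&+\ip{\bm v}{(L+\kappa+EM)\bm v}.
\end{align}
In \Eq{q} we used $L\bm\phi=0$ and
$L\bm\phi^\perp=\delta(n_1-n_2)X\bm\phi$.

The last term of $R$ is at least $\kappa\|\bm v\|^2$. For $\kappa\ge2\delta$,
the term containing $X$ is bounded below pointwise by
$-\kappa|\bm v|^2/2-4\delta^2n_1n_2|\bm u|^2/\kappa$. Also,
\[
[\bm\phi\cdot(\bm u-\bm v)]^2+\frac\kappa2|\bm v|^2
\ge\frac{\kappa}{2+\kappa}N^2w^2.
\]
Together these give
\begin{equation}
R\ge\int\Big[\frac\delta\gamma N^2w^2
-2\gamma\delta n_1n_2(w^2+\zeta^2)\Big].
\end{equation}
Three terms in $Q_E$ couple $w$ to $\zeta$, the third arising from
$u_2=w\phi_2+\zeta\phi_1$. They obey
\begin{align*}
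|4Jw\zeta'|&\le4\gamma\zeta'^2+\delta w^2/4\gamma,\\
|6J'w\zeta|&\le36\gamma\delta n_1n_2\zeta^2+\delta w^2/4\gamma,\\
|2\tau\delta\phi_1\phi_2w\zeta|&\le4\tau^2\gamma\delta n_1n_2\zeta^2
+\delta w^2/4\gamma.
\end{align*}
The remaining coefficient of $w^2$ is at least
$(\delta/\gamma)(N^2-3/4)-O(\delta)$, which is positive. Therefore
\begin{align}
Q_E\ge\int\big\{&[1-O(\gamma)]N\zeta'^2\nonumber\\
&+\delta n_1[\tau-(6+O(\gamma))n_2]\zeta^2\big\}.
\label{reduced}
\end{align}

For a positive function $F$, the ground-state substitution gives
$\int N\zeta'^2\ge-\int\zeta^2(NF')'/F$. The choice $F=\sin^\lambda\alpha$,
modeled on the threshold state of a Rosen--Morse potential \cite{Rosen}, has
\begin{equation}
-\frac{(NF')'}{F}=\delta n_1\big[\lambda(\lambda+2)n_2-\lambda^2+O(\delta)\big].
\label{F}
\end{equation}
Take $\lambda=\sqrt7-1$, so that $\lambda(\lambda+2)=6$. Equation
(\ref{reduced}) becomes
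\[
Q_E\ge\delta[\tau-\lambda^2-O(\gamma)]\int n_1\zeta^2.
\]
Conversely, for $\zeta=F$ and $w=0$, $\bm v=0$, we have $R=0$. Equations
(\ref{q}) and (\ref{F}) then give
\[
Q_E=\delta[\tau-\lambda^2+O(\delta)]\int n_1F^2.
\]
At fixed $\tau>0$, \Eq{tau} shows that $\kappa/\delta\to\infty$ as
$m_1/m_2\to1$, so $\gamma\to0$ in the limit considered in (C). Thus
eventually $p\ge p_*$ for $\tau>\lambda^2$, and $p<p_*$ for $\tau<\lambda^2$.
Since $\lambda^2=8-2\sqrt7$, this proves \Eq{const}.

For the symmetric mixture, $\tau=0$. Impose the single constraint
$\zeta(0)=0$, which every even state satisfies. We may then use
$F=|\cos2\alpha|$ on each half-line, for which
\[
-\frac{(NF')'}{F}=4\delta n_1n_2+\frac{4J^2}{N}=[8+O(\delta)]\delta n_1n_2.
\]
Equation (\ref{reduced}) gives
$Q_E\ge\delta[2-O(\gamma)]\int n_1n_2\zeta^2\ge0$ once
$\gamma=\delta+2\delta/\kappa$ is below an absolute constant. By the min-max
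principle there is at most one bound mode, and by (A) and (B) the ripplon is
one. This completes (D).

These results separate two kinds of experiments. In a mixture of hyperfine
states of one atom, the masses are equal and the ripplon is bound at every
momentum. In a weakly segregated mixture of different atoms, the branch ends
at a wavelength comparable to the wall width $\xi/\sqrt{K-1}$ when the
relative mass difference is of order one. Even an isotopic mass difference
suffices for it to end. For $m_1/m_2=87/85$, $K=1.01$, and equal healing
lengths, the leading term of \Eq{const} suggests $p_*\xi/\hbar\approx1.1$.
Spectroscopy at fixed momentum would show a discrete line below the continuum
only for $p<p_*$.

Finally, we note what has not been determined. For $r=1$, the criterion in
(B) has not been evaluated for $\sqrt{17}-3\le K<3/2$, where it requires
integrating \Eq{chi} on the actual profile. Our bounds on $p_{\rm ph}$ for
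weak segregation leave its order between $\delta$ and $\sqrt\delta$. We have
also not treated modes inside the continuum or damping beyond the BdG theory.
Within that theory, walls with the same broken symmetries and the same
$p^{3/2}$ law can carry a ripplon that extends to infinite momentum or one
that ends at arbitrarily small momentum.

\end{document}
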